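\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,bm,mathrsfs,a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\C}{\bm{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Measure sweeping processes in regions with nonsmooth moving obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
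\maketitle

\begin{abstract}
\noindent
We remove the prox-regularity assumption from the crowd model of Maltugueva and Pogodaev. With Clarke normals, solutions exist for every Lipschitz moving closed set, and we find the optimal bound on their speed. In planar Lipschitz domains the reaction of the obstacle can be taken in the nonconvex cone of limiting normals. This fails for general closed planar sets and for Lipschitz domains in $\R^3$. Uniqueness and stability hold under an Osgood condition, which cannot be relaxed. We also answer a question of Bivas and Ribarska: the sweeping process with limiting normals is solvable for every fixed closed set in $\R^d$ and every constant drift if and only if $d\le2$.

\medskip\noindent
\textit{2020 Mathematics Subject Classification:} 34A60, 35R37, 49J52, 49J53, 49Q22
\end{abstract}

\section{Introduction}

A macroscopic description of a crowd consists of a probability measure $\rho_t$ and a nonlocal field $\V(\rho_t)$ of desired velocities. Obstacles confine the crowd to a closed set $\C(t)\subset\R^d$ and act on it through normal forces. This leads to the perturbed measure sweeping process
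\begin{equation}\label{eq:sp}
\begin{cases}
\partial_t\rho_t+\nabla\cdot(v_t\rho_t)=0,\\
\V(\rho_t)(x)-v_t(x)\in N_{\C(t)}(x),\\
\spt\rho_t\subset\C(t).
\end{cases}
\end{equation}
Di Marino, Maury and Santambrogio~\cite{DMS} carried Moreau's theory~\cite{Moreau} over to measures in moving convex sets. Carrillo, Slep\v cev and Wu~\cite{CSW} treated gradient fields on fixed prox-regular sets. Maltugueva and Pogodaev~\cite[Theorem~1.2]{MP} proved that~\eqref{eq:sp} is well posed when $\V$ is bounded and Lipschitz and $\C$ is Lipschitz with compact $r$-prox-regular values.

Prox-regularity excludes even a square column in a room. Without it, the proximal, limiting and Clarke normal cones $N^P\subset N^L\subset N^C$ differ, and the choice of the cone matters. The Clarke cone allows an agent to balance on a corner of the column, held by a force that neither face can exert. The limiting cone forbids this, but it is not convex and so does not survive weak limits.

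For a single agent, existence with Clarke normals in arbitrary closed sets is due to Benabdellah~\cite{Ben} and Colombo and Goncharov~\cite{CG}; see also~\cite{Thi,GV}. With limiting normals, Georgiev and Ribarska~\cite{GR} and Bivas and Ribarska~\cite{BR} proved existence when the graph of $\C$ is definable in an o-minimal structure. The introduction of~\cite{BR} leaves open whether a solution exists for every closed set, even for a fixed set and a constant drift. Our aim is to find out how much geometry each part of the theorem of~\cite{MP} needs.

\begin{definition}
A continuous curve $\rho\colon[0,T]\to\mathcal P_2(\R^d)$ is a \textbf{solution} of~\eqref{eq:sp} if $\spt\rho_t\subset\C(t)$ for all $t$ and there is a Borel field $v$ with $\int_0^T\!\int|v_t|\,d\rho_t\,dt<\infty$ such that
\begin{itemize}
\item the continuity equation holds in the sense of distributions;
\item $\V(\rho_t)(x)-v_t(x)\in N^C_{\C(t)}(x)$ for a.e.\ $t$ and $\rho_t$-a.e.\ $x$.
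\end{itemize}
The solution is called \textbf{limiting} if the last condition holds with $N^L$ in place of $N^C$.
\end{definition}

For prox-regular sets the three cones coincide, and both notions reduce to that of~\cite{MP}. Our standing assumptions involve two constants $L,M>0$.
\begin{enumerate}
\item[$(\mathbf A_1)$] The map $(\rho,x)\mapsto\V(\rho)(x)$ is continuous on $\mathcal P_2(\R^d)\times\R^d$, and $|\V(\rho)(x)|\le L$.
\item[$(\mathbf A_2)$] The sets $\C(t)$ are nonempty and closed, and $d_H(\C(t),\C(s))\le M|t-s|$.
\end{enumerate}
Two more assumptions are used only where indicated. We say that a set is \emph{Lipschitz at $x$} if, near $x$ and in suitable orthonormal coordinates, it is the epigraph of a Lipschitz function. A \emph{modulus} is a continuous concave function $\omega\colon[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. A closed set $S$ is \emph{$\omega$-regular} if
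\begin{equation}\label{eq:omega}
\langle n,y-x\rangle\le|n|\,|y-x|\,\omega(|y-x|)\qquad\forall x,y\in S,\ n\in N^P_S(x).
\end{equation}
This is a quantitative form of subsmoothness~\cite{ADT}. The choice $\omega(s)=s/(2r)$ gives $r$-prox-regularity.
\begin{enumerate}
\item[$(\mathbf A_3)$] $d=2$, and at each $x\in\C(t)$ either $\C(t)$ is Lipschitz or $N^L_{\C(t)}(x)$ is convex.
\item[$(\mathbf A_4)$] $|\V(\rho)(x)-\V(\tilde\rho)(y)|\le L|x-y|+LW_2(\rho,\tilde\rho)$, and all $\C(t)$ are $\omega$-regular for one modulus $\omega$ with $\int_0^1ds/\omega(s)=\infty$.
\end{enumerate}
Condition $(\mathbf A_3)$ covers all planar Lipschitz domains and all planar prox-regular sets. It requires no uniformity of the Lipschitz charts in time. Condition $(\mathbf A_4)$ covers, for instance, bounded domains with a log-Lipschitz normal.

\begin{theorem}\label{thm:main}
Assume $(\mathbf A_1)$ and $(\mathbf A_2)$, and let $\theta\in\mathcal P_2(\R^d)$ satisfy $\spt\theta\subset\C(0)$.
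\begin{enumerate}[\rm(1)]
\item There is a solution of~\eqref{eq:sp} with $\rho_0=\theta$ and $|v_t(x)|\le\sqrt{L^2+M^2}$. This curve is $\sqrt{L^2+M^2}$-Lipschitz in $W_2$.
\item Under $(\mathbf A_3)$, the solution in {\rm(1)} can be chosen to be limiting.
\item Every solution satisfies, for a.e.\ $t$ and $\rho_t$-a.e.\ $x$,
\[
\alpha+\langle\zeta,v_t(x)\rangle=0\qquad\forall(\alpha,\zeta)\in N^P_{\graph\C}(t,x).
\]
\item Under $(\mathbf A_4)$, the solution is unique and limiting. Let $\tilde\rho$ be a solution for another map $\tilde\C$ satisfying $(\mathbf A_2)$ and $(\mathbf A_4)$ with the same $M$ and $\omega$, and put $\Delta(t)=d_H(\C(t),\tilde\C(t))$. Then
\begin{equation}\label{eq:stab}
W_2(\rho_t,\tilde\rho_t)\le Y_t\bigg(\Big[W_2^2(\rho_0,\tilde\rho_0)+4(L+M)\int_0^t\Delta(s)\,ds\Big]^{1/2}\bigg),
\end{equation}
where $t\mapsto Y_t(b)$ solves $\dot y=2Ly+2(L+M)\omega(y)$, $y(0)=b$.
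\end{enumerate}
\end{theorem}

In~\cite{MP} the speed bound is $2L+M$, and assertion (3) requires a prox-regular graph. For $r$-prox-regular sets we have $Y_t(b)=b\,e^{(2L+(L+M)/r)t}$, so~\eqref{eq:stab} takes the form of the estimate of~\cite{MP}; see Example~\ref{ex:const} concerning the constants. Uniqueness cannot be expected under $(\mathbf A_3)$ alone, since it fails at corners~\cite[Remark~1.11]{CSW}.

One would like to have assertion (2) in every dimension and for every closed set. Our second theorem shows that this is false, and that the Osgood condition in (4) is sharp.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}[\rm(1)]
\item In each of the following cases there are data satisfying $(\mathbf A_1)$ and $(\mathbf A_2)$, with $0\in\C(0)$, such that no limiting solution starts at $\delta_0$, however small $T$ is:
\begin{enumerate}[\rm(a)]
\item $d\ge2$ and $\V=0$;
\item $d\ge3$, $\V$ is constant, and every $\C(t)$ is the epigraph of a Lipschitz function;
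\item $d\ge3$, $\V$ is constant, and $\C$ does not depend on $t$.
\end{enumerate}
\item Assume $(\mathbf A_1)$ and $(\mathbf A_2)$. If $d=2$, $\C$ does not depend on $t$ and $\V$ does not depend on $\rho$, then a limiting solution $\delta_{\gamma(t)}$ starts at every point of $\C$.
\item For every modulus with $\int_0^1ds/\omega(s)<\infty$, uniqueness fails for some fixed $\omega$-regular planar $C^1$ domain and a constant $\V$.
\end{enumerate}
\end{theorem}

Since $N^L=N^C$ when $d=1$, assertions (1c) and (2) answer the question of~\cite{BR} in every dimension. We do not decide whether limiting solutions exist in all fixed Lipschitz domains for $d\ge3$, or in all fixed closed planar sets when $\V$ depends on $\rho$.

To prove existence, we first freeze the nonlocal field to a drift $f(t,x)$ and follow one agent. Let $\tau=T/N\le1$, $\eps=\sqrt\tau$ and $t_k=k\tau$. Let $p(t,x)$ be the lexicographically smallest point of $\C(t)$ nearest to $x$. The map $p$ is Borel, and $m(t,x)=(x-p(t,x))/\eps$ is a proximal normal at $p(t,x)$.

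\begin{quote}
\textbf{The relaxed catching-up scheme.} Start with $x_0\in\C(0)$ and $E_0=0$. For $k=0,\dots,N-1$:
\begin{enumerate}
\item Put $\bar m_k=\frac1\tau\int_{t_k}^{t_{k+1}}m(t,x_k)\,dt$. Pick $s_k\in[t_k,t_{k+1}]$ such that $m_k=m(s_k,x_k)$ satisfies $\langle E_k,m_k-\bar m_k\rangle\le0$.
\item Put $u_k=f(t_k,x_k)-m_k$, $\ x_{k+1}=x_k+\tau u_k$ and $E_{k+1}=E_k+\tau(m_k-\bar m_k)$.
\end{enumerate}
\end{quote}

The point $s_k$ exists because $m(\cdot,x_k)-\bar m_k$ has zero mean. The scheme discretizes the Moreau--Yosida regularization. The sampling, a deterministic version of Glimm's random choice~\cite{Glimm}, makes up for the discontinuity of the normal cones in time. In the plane we then show that corners repel nearby trajectories, and we discard the trajectories that sit on them. The latter step is in the spirit of Krylov's selection method~\cite{Krylov}. The nonlocal field is restored by a fixed point among measures on curves, as in constrained mean field games~\cite{CC}.

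\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} collects the tools. Assertions (1) and (2) of Theorem~\ref{thm:main} are proved in Section~\ref{sec:ex}, assertion (4) in Section~\ref{sec:cont}, and assertion (3) in Appendix~\ref{sec:flux}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:examples} and Appendix~\ref{sec:fixed}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We put
\[
K=L+M,\qquad c=\sqrt{L^2+M^2}.
\]
The closed unit ball is $\bm B$, the distance to a set $S$ is $d_S$, the Hausdorff distance is $d_H$, and the Lebesgue measure of $E\subset\R$ is $|E|$. The space $\mathcal P_2(\R^d)$ of probability measures with finite second moment carries the Wasserstein distance $W_2$. For a curve $\gamma$ we write $e_t(\gamma)=\gamma(t)$.

A \emph{drift} is a continuous map $f\colon[0,T]\times\R^d\to\R^d$ with $|f|\le L$. Convergence of drifts is locally uniform, and convergence of curves is uniform. We often use the fact that two absolutely continuous functions have equal derivatives a.e.\ on the set where they agree.

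\subsection{Normal cones}

Let $S$ be closed and $x\in S$. A vector $n$ belongs to $N^P_S(x)$ if, for some $\sigma\ge0$, we have $\langle n,y-x\rangle\le\sigma|y-x|^2$ for all $y\in S$. The graph of $N^L_S$ is the closure of the graph of $N_S^P$, and $N^C_S(x)=\overline{\co}\,N^L_S(x)$. We use the following facts from~\cite[Chapters~6, 8, 9]{RW}.
\begin{itemize}
\item The vectors $n$ with $\langle n,y-x\rangle\le o(|y-x|)$ for $y\in S$ form a closed convex subcone of $N^L_S(x)$, called the Fr\'echet cone.
\item The limiting normals to the epigraph of a Lipschitz function $g\colon\R\to\R$ at $(y,g(y))$ are the vectors $\mu(p,-1)$ with $\mu\ge0$ and $p\in\partial g(y)$. Here $\partial g$ is the limiting subdifferential. It has a closed graph and nonempty values in $[-\Lip g,\Lip g]$.
\item If $g$ has a local minimum at $y$, then $0\in\partial g(y)$. If $g$ is nondecreasing (nonincreasing) near $y$, then all elements of $\partial g(y)$ are nonnegative (nonpositive).
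\end{itemize}

For $x\in\C(t)$ we put
\[
\Gamma(t,x)=\co\big(N^L_{\C(t)}(x)\cap K\bm B\big).
\]
For fixed $t$, this map is upper semicontinuous in $x$ and has compact convex values. The set $\{(t,x,n):n\in N^P_{\C(t)}(x)\}$ is $\sigma$-compact. The corresponding sets for $N^L$, $N^C$ and $\Gamma$ arise from it by continuous images, products and countable intersections. They are therefore analytic, and in particular universally measurable.

\begin{lemma}\label{lem:omega}
If $S$ is $\omega$-regular, then $N^L_S=N^C_S$ and
\[
\langle n,y-x\rangle\le|n|\big(|y-x|\,\omega(|y-x|)+d_S(y)\big)\qquad\forall x\in S,\ n\in N^C_S(x),\ y\in\R^d.
\]
\end{lemma}
\begin{proof}
Inequality~\eqref{eq:omega} passes to limiting normals. Hence $N^L_S(x)$ is the Fr\'echet cone, and so it equals $N^C_S(x)$.

Let $|n|=1$ and consider the locally Lipschitz function $\psi(z)=\langle n,z\rangle-|z|\omega(|z|)$. At a.e.\ $z$ we have $\nabla\psi=n-kz/|z|$, where $0\le k\le2\omega(|z|)$ by concavity. If $\psi(z)>0$, then $k<2\langle n,z/|z|\rangle$, which gives $|\nabla\psi|\le1$. Thus $\max\{\psi,0\}$ is $1$-Lipschitz. It vanishes on $S-x$, so $\psi(y-x)\le d_S(y)$.
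\end{proof}

\subsection{Space of measures}

An absolutely continuous curve $\gamma$ with $\gamma(t)\in\C(t)$ for all $t$ is a \emph{trajectory} for a drift $f$ if its \emph{reaction} $f(t,\gamma(t))-\dot\gamma(t)$ lies in $N^C_{\C(t)}(\gamma(t))$ for a.e.\ $t$. It is \emph{limiting} if the reaction lies in $N^L_{\C(t)}(\gamma(t))$ for a.e.\ $t$.

\begin{theorem}[Superposition principle~\cite{AC}]
Let a narrowly continuous curve $\rho$ of probability measures solve the continuity equation with a Borel field $v$ such that $\int_0^T\!\int|v_t|\,d\rho_t\,dt<\infty$. Then $\rho_t=e_{t\sharp}\eta$ for a probability measure $\eta$ on $C([0,T];\R^d)$ concentrated on absolutely continuous solutions of $\dot\gamma=v_t(\gamma)$.
\end{theorem}

If $\rho$ solves~\eqref{eq:sp}, we call $\eta$ its \emph{lift}. For $\eta$-a.e.\ $\gamma$ we have $\gamma(t)\in\C(t)$ at all rational times, and hence at all times. By Fubini's theorem, $\eta$-a.e.\ curve is a trajectory for $f(t,x)=\V(\rho_t)(x)$. If $\rho$ is limiting, then so is $\eta$-a.e.\ curve.

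\section{Existence}\label{sec:ex}

Given a drift $f$ and $s\in[0,T)$, let $\A_s(f)$ be the set of $c$-Lipschitz trajectories on $[s,T]$ whose reaction lies in $\Gamma(t,\gamma(t))$ for a.e.\ $t$.

\subsection{Normal cone inclusion}

\begin{lemma}\label{lem:closure}
Suppose that $p_j(t)\to\gamma(t)$ in $\C(t)$ and $n_j(t)\in\Gamma(t,p_j(t))$ for a.e.\ $t$. If $n_j\rightharpoonup n$ in $L^2$, then $n(t)\in\Gamma(t,\gamma(t))$ for a.e.\ $t$.

Consequently, if $f_j\to f$, $\gamma_j\in\A_s(f_j)$ and the points $\gamma_j(s)$ are bounded, then a subsequence of $\gamma_j$ converges to a curve in $\A_s(f)$.
\end{lemma}
\begin{proof}
By upper semicontinuity, the distance from $n_j(t)$ to the compact convex set $\Gamma(t,\gamma(t))$ tends to zero. By Mazur's lemma, convex combinations of tails of $(n_j)$ converge to $n$ a.e. This proves the first claim. For the second one, use the Arzel\`a--Ascoli theorem and apply the first claim to the reactions.
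\end{proof}

\subsection{Properties of the approximation}

\begin{proposition}\label{prop:one}
For every drift $f$, every $s\in[0,T)$ and every $x_0\in\C(s)$, some curve in $\A_s(f)$ starts at $x_0$.
\end{proposition}
\begin{proof}
We may take $s=0$. Run the scheme, and let $\gamma^\tau$ be the polygon with $\gamma^\tau(t_k)=x_k$. The constants in $O(\cdot)$ depend only on $L$, $M$ and $T$.

\textbf{1.} Put $a_k=d_{\C(t_k)}(x_k)/\eps$ and $\kappa_k=(s_k-t_k)/\tau\in[0,1]$. Since $x_{k+1}-p(s_k,x_k)=\eps(m_k+\eps u_k)$, assumption $(\mathbf A_2)$ gives
\begin{equation}\label{eq:ak}
|m_k|\le a_k+\eps M\kappa_k,\qquad a_{k+1}\le|m_k+\eps u_k|+\eps M(1-\kappa_k).
\end{equation}
We have $|m_k+\eps u_k|\le(1-\eps)|m_k|+\eps L$, and therefore $a_{k+1}\le(1-\eps)a_k+\eps K$. As $a_0=0$, it follows that $a_k\le K$ for all $k$. Hence $|m(t,x_k)|\le K+\eps M$ on $[t_k,t_{k+1}]$, and the polygons are uniformly Lipschitz. Along a subsequence, $\gamma^\tau\to\gamma$, and $\gamma(t)\in\C(t)$ for all $t$.

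\textbf{2.} From~\eqref{eq:ak} we obtain
\begin{align*}
a_k^2&\ge|m_k|^2-2\eps M\kappa_k|m_k|,\\
a_{k+1}^2&\le|m_k|^2+2\eps\langle m_k,u_k\rangle+2\eps M(1-\kappa_k)|m_k|+O(\eps^2).
\end{align*}
Subtracting gives $-2\langle m_k,u_k\rangle\le2M|m_k|+(a_k^2-a_{k+1}^2)/\eps+O(\eps)$. Since $2M|m_k|-|m_k|^2\le M^2$, we get
\[
|u_k|^2=|f(t_k,x_k)|^2-2\langle m_k,u_k\rangle-|m_k|^2\le c^2+\frac{a_k^2-a_{k+1}^2}{\eps}+O(\eps).
\]
Multiplying by $\tau=\eps^2$ and summing, we find $\int_{t_i}^{t_j}|\dot\gamma^\tau|^2dt\le c^2(t_j-t_i)+O(\eps)$. By the Cauchy--Schwarz inequality, $\gamma$ is $c$-Lipschitz.

\textbf{3.} The choice of $s_k$ ensures that $|E_{k+1}|^2\le|E_k|^2+O(\tau^2)$. Hence $E_k=O(\eps)$. Put $m^\tau(t)=m(t,x_k)$ and $p^\tau(t)=p(t,x_k)$ on $[t_k,t_{k+1})$. Then
\[
x_k=x_0+\tau\sum_{i<k}f(t_i,x_i)-\int_0^{t_k}m^\tau(t)\,dt-E_k.
\]
It follows that $m^\tau\rightharpoonup f(\cdot,\gamma)-\dot\gamma$ in $L^2$. Moreover, $p^\tau\to\gamma$ uniformly, and $\frac{K}{K+\eps M}m^\tau(t)\in\Gamma(t,p^\tau(t))$. Lemma~\ref{lem:closure} shows that $\gamma\in\A_0(f)$.
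\end{proof}

\subsection{Corners of planar sets}

The next lemma provides a Lyapunov function at a corner. Consider the positively $1$-homogeneous functions on $\R^2$ that are $C^1$ away from $0$; they are all Lipschitz. Fix a countable family $\mathcal D$ of such functions whose restrictions to the unit circle are dense in $C^1(S^1)$.

\begin{lemma}\label{lem:corner}
Let a closed set $S\subset\R^2$ be Lipschitz at $q$, and let $n\in N^C_S(q)\setminus N^L_S(q)$. Then there are $\Phi\in\mathcal D$, $w\in\mathbb Q^2$ and a rational $\delta>0$ such that
\begin{enumerate}[\rm(a)]
\item $\Phi(w)>0$ and $q+[0,\delta]w\subset S$;
\item $\langle\nabla\Phi(x-q),n-m\rangle\ge1$ whenever $x\in S$, $0<|x-q|<\delta$ and $m\in N^C_S(x)\cap K\bm B$;
\item $\dist(n,N^L_S(q))\ge\delta$.
\end{enumerate}
Moreover, there are at most countably many points at which $S$ is Lipschitz and $N^L_S$ is not convex.
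\end{lemma}
\begin{proof}
\textbf{1.} Choose coordinates in which $q=0$ and $S$ is locally $\{z_2\ge g(z_1)\}$, with $g(0)=0$ and $\Lambda=\Lip g$. Then $n$ is a positive multiple of $(a,-1)$ for some $a\in\co\partial g(0)\setminus\partial g(0)$. Since $\partial g$ has a closed graph, there are $\eps>0$ and an open interval $I\ni0$ on which $\partial g$ misses $[a-\eps,a+\eps]$.

Let $|b-a|\le\eps$. The function $g(y)-by$ has no local minimum in $I$. So it is either strictly monotone, or strictly increasing up to some point and strictly decreasing after it. It is not monotone near $0$, because $\partial g(0)$ has elements on both sides of $b$. Thus it has its turning point, a strict maximum, at $0$. Taking $b=a\pm\eps$, we obtain for $y\in I\setminus\{0\}$
\begin{equation}\label{eq:gap}
g(y)\le ay-\eps|y|,\qquad(p-a)\sign y\le-\eps\quad\forall p\in\partial g(y).
\end{equation}

This argument also proves the last assertion. Countably many charts cover the boundary points at which $S$ is Lipschitz. In each chart, a point with a nonconvex limiting cone is a strict local maximum of $g(y)-by$ for some rational $b$. A function has at most countably many strict local maxima.

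\textbf{2.} Introduce the orthonormal vectors and coordinates
\[
e=\frac{(1,a)}{\sqrt{1+a^2}},\qquad\nu=\frac{(a,-1)}{\sqrt{1+a^2}}=\frac n{|n|},\qquad\alpha=\langle e,z\rangle,\qquad\sigma=\langle\nu,z\rangle.
\]
The cone $Q=\{z_2\le-(\Lambda+1)|z_1|\}$ meets the half-plane $\{\sigma\le0\}$ only at $0$. Near $0$, it also meets $S$ only at $0$. On $\{\sigma\ge0\}\setminus\{0\}$ choose a smooth $0$-homogeneous function $\chi$ that equals $\sign z_1$ outside $Q$. Put $\beta=\eps/(1+\Lambda^2)$ and
\[
\Phi_0(z)=\beta\sigma+
\begin{cases}
\chi(z)\,\alpha,&\sigma\ge0,\\
\sqrt{\alpha^2+\beta^2\sigma^2/4},&\sigma\le0.
\end{cases}
\]
On the line $\sigma=0$ we have $\sign z_1=\sign\alpha$. Therefore $\Phi_0$ is $C^1$ away from $0$. Outside $Q$ it satisfies $\langle\nabla\Phi_0,\nu\rangle\ge\beta/2$.

\textbf{3.} Let $x\ne0$ be a boundary point of $S$ near $0$. By~\eqref{eq:gap}, $\sigma>0$ at $x$, so $\nabla\Phi_0(x)=(\sign x_1)e+\beta\nu$. For $p\in\partial g(x_1)$, using~\eqref{eq:gap} again, we get
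\[
\sqrt{1+a^2}\,\langle\nabla\Phi_0(x),(p,-1)\rangle=(p-a)\sign x_1+\beta(1+ap)\le0.
\]
At interior points the only normal is $0$. Hence $\langle\nabla\Phi_0(x),n-m\rangle\ge\beta|n|/2$ for all $x\in S\setminus\{0\}$ near $0$ and all $m\in N^C_S(x)$.

Take $\Phi\in\mathcal D$ close to $4\Phi_0/(\beta|n|)$, a rational vector $w$ close to $e$, and a small $\delta$. Then (b) holds. Property (a) follows from $\Phi_0(e)=1$ and~\eqref{eq:gap}. Property (c) holds because $N^L_S(q)$ is closed.
\end{proof}

\subsection{Limiting trajectories}

In this subsection we assume $(\mathbf A_3)$. We begin with a construction that applies to any curve $\gamma\in\A_0(f)$ that is \emph{not} limiting. Let $n(t)$ be its reaction.

At the times when $n(t)\in\Gamma(t,\gamma(t))\setminus N^L_{\C(t)}(\gamma(t))$, the limiting cone is not convex, so Lemma~\ref{lem:corner} applies. There are only countably many triples $(\Phi,w,\delta)$. For each of them, the set of times at which (a)--(c) fail is measurable, being analytic up to a null set. Hence there are one triple and a measurable set $G$ with $|G|>0$ such that (a)--(c) hold for $S=\C(t)$, $q=\gamma(t)$ and $n=n(t)$ at all $t\in G$.

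Decreasing $\delta$, we may assume that $|f(t,x)-f(t,\gamma(t))|\le1/(4\Lip\Phi)$ in the tube $|x-\gamma(t)|\le\delta$. Let $\tilde f$ be a drift with $|\tilde f-f|\le1/(4\Lip\Phi)$ in this tube. Let $\xi\in\A_s(\tilde f)$ have reaction $m$, and put $z=\xi-\gamma$. Then
\[
\dot z=n-m+\tilde f(t,\xi)-f(t,\gamma).
\]
With $B=2c\Lip\Phi$, property (b) gives
\begin{equation}\label{eq:lyap}
\frac d{dt}\Phi(z)\ge\frac12\quad\text{a.e.\ on }G\cap\{0<|z|<\delta\},\qquad\frac d{dt}\Phi(z)\ge-B\quad\text{a.e.}
\end{equation}

\begin{lemma}\label{lem:avoid}
In this setting, let $W\subset G$ be measurable. Let $f_j\to f$, $\xi_j\in\A_s(f_j)$ and $\xi_j\to\xi$. If every $\xi_j$ differs from $\gamma$ a.e.\ on $W\cap[s,T]$, then so does $\xi$.
\end{lemma}
\begin{proof}
Suppose that $E=\{t\in W\cap[s,T]:\xi(t)=\gamma(t)\}$ has positive measure. Near a density point of $E$ we find an interval $J=[t',t'']$ with endpoints in $E$ such that $\frac12|J\cap E|-B|J\setminus E|>0$. For large $j$ we have $0<|\xi_j-\gamma|<\delta$ a.e.\ on $E$. By~\eqref{eq:lyap},
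\[
\Phi\big(\xi_j(t'')-\gamma(t'')\big)-\Phi\big(\xi_j(t')-\gamma(t')\big)\ge\tfrac12|J\cap E|-B|J\setminus E|.
\]
The left-hand side tends to zero, which is a contradiction.
\end{proof}

\begin{proposition}\label{prop:closed}
If $f_j\to f$ and limiting curves $\xi_j\in\A_0(f_j)$ converge to $\gamma$, then $\gamma$ is a limiting curve in $\A_0(f)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:closure}, $\gamma\in\A_0(f)$. Suppose that $\gamma$ is not limiting, and construct $G$ as above. At a.e.\ time when $\xi_j=\gamma$, the two reactions differ by $f_j(t,\gamma(t))-f(t,\gamma(t))$. For large $j$ this vector has norm less than $\delta$. Since $\xi_j$ is limiting, property (c) forces $\xi_j\ne\gamma$ a.e.\ on $G$. Lemma~\ref{lem:avoid} now yields $\gamma\ne\gamma$ a.e.\ on $G$, which is absurd.
\end{proof}

\begin{proposition}\label{prop:limiting}
For every drift $f$, some limiting curve in $\A_0(f)$ starts at each point of $\C(0)$.
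\end{proposition}
\begin{proof}
\textbf{1.} Call a family $F=(F_s)_{s\in[0,T)}$ of sets $F_s\subset\A_s(f)$ a \emph{system} if
\begin{enumerate}[(i)]
\item every $F_s$ is closed;
\item some curve of $F_s$ starts at each point of $\C(s)$;
\item whenever $\xi\in F_s$, $\zeta\in F_{s'}$, $s\le s'$ and $\xi(s')=\zeta(s')$, the curve that follows $\xi$ until $s'$ and $\zeta$ afterwards belongs to $F_s$.
\end{enumerate}
The family $(\A_s(f))_s$ is a system by Lemma~\ref{lem:closure} and Proposition~\ref{prop:one}. The curves of $F_s$ with a given starting point form a compact set. Hence the intersection of a chain of systems is a system, and Zorn's lemma provides a minimal system $F$.

We claim that all curves in $F_0$ are limiting. Suppose that $\gamma\in F_0$ is not, and construct $G$, $\Phi$, $w$, $\delta$ and $B$ as above. By the Lebesgue density theorem, there are $r\in(0,\delta/(2c))$ and a compact set $W\subset G\cap[0,T-r]$ with $|W|>0$ such that
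\begin{equation}\label{eq:density}
\big|[s,s+h]\setminus G\big|\le\frac h{4B+2}\qquad\forall s\in W,\ h\in(0,r].
\end{equation}

\textbf{2.} We show that for each $s\in W$ there is an \emph{escape curve}, that is, a curve $\zeta\in F_s$ with $\zeta(s)=\gamma(s)$ and $\zeta\ne\gamma$ on $(s,s+r]$.

By (a) and (ii), for small $\eps>0$ some $\zeta_\eps\in F_s$ starts at $\gamma(s)+\eps w$. The difference $z=\zeta_\eps-\gamma$ satisfies $|z|<\delta$ on $[s,s+r]$. As long as $z$ has not vanished, \eqref{eq:lyap} and~\eqref{eq:density} give
\[
\Phi(z(t))\ge\eps\Phi(w)+\frac{t-s}4.
\]
The right-hand side is positive, so $z$ has no first zero in $[s,s+r]$. The inequality therefore holds on this whole interval. Any limit point of $\zeta_\eps$ as $\eps\to0$ is an escape curve.

\textbf{3.} Put
\[
F'_s=\{\xi\in F_s:\ \xi\ne\gamma\text{ a.e.\ on }W\cap[s,T]\}.
\]
This family satisfies (i) by Lemma~\ref{lem:avoid}, and it clearly satisfies (iii).

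To check (ii), follow any curve of $F_s$ from the given point until it first meets $\gamma$ at a time in $W$. Switch there to an escape curve, follow it until its next meeting with $\gamma$ at a time in $W$, and repeat. Consecutive switches are more than $r$ apart, so their number is finite. The resulting curve lies in $F_s$ by (iii), and it meets $\gamma$ at only finitely many times in $W$.

Thus $F'$ is a system contained in $F$. Since $\gamma\notin F'_0$, this contradicts minimality.
\end{proof}

\subsection{The nonlocal field}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assertions {\rm(1)} and {\rm(2)}]
For assertion (1), put $\mathcal S(f)=\A_0(f)$. For assertion (2), let $\mathcal S(f)$ consist of the limiting curves in $\A_0(f)$. In both cases we have shown that $f\mapsto\mathcal S(f)$ has a closed graph and that a curve of $\mathcal S(f)$ starts at each point of $\C(0)$.

\textbf{1.} Let $\mathcal H$ be the set of probability measures $\eta$ on $C([0,T];\R^d)$ that are concentrated on $c$-Lipschitz curves and satisfy $e_{0\sharp}\eta=\theta$. This set is convex. By Prokhorov's theorem it is narrowly compact. Define
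\[
f^\eta(t,x)=\V(e_{t\sharp}\eta)(x),\qquad\Sigma(\eta)=\{\eta'\in\mathcal H:\spt\eta'\subset\mathcal S(f^\eta)\}.
\]
The second moments of the measures $e_{t\sharp}\eta$ are uniformly integrable, because $|\gamma(t)|\le|\gamma(0)|+cT$. So $(t,\eta)\mapsto e_{t\sharp}\eta$ is continuous in $W_2$. By $(\mathbf A_1)$, $f^\eta$ is a drift that depends continuously on $\eta$.

The map $x\mapsto\{\gamma\in\mathcal S(f^\eta):\gamma(0)=x\}$ is upper semicontinuous with nonempty compact values. It therefore has a Borel selection, and the image of $\theta$ under this selection lies in $\Sigma(\eta)$. Thus $\Sigma(\eta)$ is nonempty, and it is clearly convex. If $\eta_j'\to\eta'$ narrowly, then each point of $\spt\eta'$ is a limit of points of $\spt\eta_j'$. Hence $\Sigma$ has a closed graph.

A map with a closed graph and nonempty convex values, from a compact convex subset of a locally convex space to itself, has a fixed point~\cite{Gli}. Let $\eta\in\Sigma(\eta)$, and put $f=f^\eta$ and $\rho_t=e_{t\sharp}\eta$. Then $\rho$ is $c$-Lipschitz, $\rho_0=\theta$ and $\spt\rho_t\subset\C(t)$.

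\textbf{2.} Let $v_t(x)$ be a jointly Borel version of the conditional mean of $\dot\gamma(t)$ given $\gamma(t)=x$. Differentiating $\int\varphi(t,\gamma(t))\,d\eta$ for test functions $\varphi$ shows that $(\rho,v)$ solves the continuity equation. By Fubini's theorem, for a.e.\ $t$ the relations $|\dot\gamma(t)|\le c$ and $f(t,\gamma(t))-\dot\gamma(t)\in\Gamma(t,\gamma(t))$ hold for $\eta$-a.e.\ $\gamma$. Both are preserved by averaging. Hence
\[
|v_t(x)|\le c,\qquad f(t,x)-v_t(x)\in\Gamma(t,x)
\]
for a.e.\ $t$ and $\rho_t$-a.e.\ $x$. This proves (1).

\textbf{3.} Now assume $(\mathbf A_3)$. Where $N^L_{\C(t)}(x)$ is convex, it contains $\Gamma(t,x)$ and there is nothing to prove. By Lemma~\ref{lem:corner}, the remaining points form a countable set for each $t$. So it suffices to consider the atoms of $\rho_t$.

Any two Lipschitz curves have equal derivatives a.e.\ on the set where they agree. By Fubini's theorem, for a.e.\ $t$,
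\[
(\eta\otimes\eta)\big\{(\gamma,\xi):\gamma(t)=\xi(t),\ \dot\gamma(t)\ne\dot\xi(t)\big\}=0.
\]
If $x$ is an atom of $\rho_t$, then $\dot\gamma(t)$ is thus a.s.\ constant on $\{\gamma(t)=x\}$, and this constant is $v_t(x)$. Since $\eta$-a.e.\ curve is limiting, we conclude that $f(t,x)-v_t(x)\in N^L_{\C(t)}(x)$ for a.e.\ $t$ and every atom $x$.
\end{proof}

\section{Continuous dependence}\label{sec:cont}

In this section we assume $(\mathbf A_4)$. By Lemma~\ref{lem:omega}, every solution is then limiting.

\begin{lemma}\label{lem:bound}
Every trajectory $\gamma$ for a drift $f$ satisfies $|\dot\gamma|\le c$ a.e., and its reaction satisfies $|n|\le K$ a.e.
\end{lemma}
\begin{proof}
Let $t>0$ be a time at which $\dot\gamma(t)$ exists and $n(t)$ is a Clarke normal. Apply Lemma~\ref{lem:omega} with $x=\gamma(t)$ and $y=\gamma(t-h)$, noting that $d_{\C(t)}(y)\le Mh$. Dividing by $h$ and letting $h\downarrow0$, we get $-\langle n,\dot\gamma\rangle\le M|n|$. Therefore
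\[
|n|^2=\langle n,f\rangle-\langle n,\dot\gamma\rangle\le K|n|,\qquad|\dot\gamma|^2=|f|^2-2\langle n,\dot\gamma\rangle-|n|^2\le c^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assertion {\rm(4)}]
Take lifts of $\rho$ and $\tilde\rho$, and glue them along an optimal plan between $\rho_0$ and $\tilde\rho_0$. This gives a probability measure $\Pi$ on pairs of trajectories $(\gamma,\tilde\gamma)$. Put $z=\gamma-\tilde\gamma$ and $D(t)^2=\int|z(t)|^2d\Pi$. Then $W_2(\rho_t,\tilde\rho_t)\le D(t)$, with equality at $t=0$.

Apply Lemmas~\ref{lem:omega} and~\ref{lem:bound} to both reactions. For $\Pi$-a.e.\ pair and a.e.\ $t$ we obtain
\[
\frac12\frac d{dt}|z|^2\le L|z|^2+L|z|D+2K\big(|z|\,\omega(|z|)+\Delta\big).
\]
If $D>0$, concavity provides $\alpha,\beta\ge0$ such that $\omega(s)\le\alpha+\beta s$, with equality at $s=D$. Hence
\[
\int|z|\,\omega(|z|)\,d\Pi\le\alpha D+\beta D^2=D\,\omega(D).
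\]
The resulting inequality is trivial when $D=0$.

Fix $t$ and put $b^2=D(0)^2+4K\int_0^t\Delta(s)\,ds$. Integration gives
\[
D(s)^2\le b^2+\int_0^s\big(4LD^2+4KD\,\omega(D)\big)\,ds'\qquad\forall s\le t.
\]
The integrand is nondecreasing in $D$. For every $b'>b$, the function $Y_s(b')$ satisfies the corresponding equality with $b'$ in place of $b$. By comparison, $D(t)\le Y_t(b')$.

Since $\omega(s)\ge\omega(1)s$ on $[0,1]$, assumption $(\mathbf A_4)$ implies $\int_0^1ds/(Ls+K\omega(s))=\infty$. By Osgood's criterion, $Y_t$ is well defined and continuous on $[0,\infty)$, and $Y_t(0)=0$. Letting $b'\downarrow b$ proves~\eqref{eq:stab}. The case $b=0$ gives uniqueness.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Nonexistence of limiting solutions}

The three examples for Theorem~\ref{thm:sharp}(1) share one mechanism. A front moves along a straight wire. Behind the front, fast waves of all scales push the agent forward, so that it cannot fall back. But no limiting normal can carry the agent along with the front.

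For $k\ge0$ put
\[
a_k=2^{-k},\qquad I_k=[-2a_k,-a_k],\qquad J_k=\big(-\tfrac74a_k,-\tfrac54a_k\big).
\]
Define
\[
\varphi(s,y)=\frac12\,\sup_{k\ge0}\,\min\Big\{\dist\big(y-10s,\tfrac{a_k}2\mathbb Z\big),\ \dist\big(y-s,\R\setminus I_k\big)\Big\}.
\]
This function is $5$-Lipschitz in $s$ and $\frac12$-Lipschitz in $y$, and it vanishes for $y\ge s$. In the strip $y-s\in J_k$ it equals the triangular wave $\frac12\dist(y-10s,\frac{a_k}2\mathbb Z)$. In that strip, $\varphi$ is constant on each \emph{ridge line} $y-10s\in\frac{a_k}4\mathbb Z$. Between these lines it is affine, with $\varphi_y=\pm\frac12$ and $\varphi_s=-10\varphi_y$.

\begin{lemma}\label{lem:trap}
Let $\lambda\in\{0,1\}$ and $T>0$. There are no absolutely continuous functions $s$, $y$ and $x=\varphi(s,y)$ on $[0,T]$ with $s(0)=y(0)=0$ that have the following properties for a.e.\ $t$:
\begin{enumerate}[\rm(i)]
\item if $\dot x=0$, then $\dot s=1$ and $\dot y=0$;
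\item if $\varphi$ is affine near $(s,y)$, then $\dot y=-\varphi_y\dot x$ and $\dot s=1-\lambda\varphi_s\dot x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that such functions exist. Put $u=y-s$ and consider the times at which $u\in J_k$.

At a.e.\ such time spent on a given ridge line we have $\dot x=0$ and $\dot y=10\dot s$. This contradicts (i), so these times form a null set. Off the ridge lines we have $\dot x=\varphi_y(\dot y-10\dot s)$. Then (ii) gives $\dot y=2\dot s$ and $\dot s=1/(1+20\lambda)$.

Thus $\dot u>0$ a.e.\ on $\{u\in J_k\}$, and $u$ cannot cross $J_k$ downwards. The intervals $J_k$ accumulate at $0=u(0)$, so $u\ge0$ on $[0,T]$. It follows that $x\equiv0$. Now (i) gives $\dot u=-1$ a.e., which contradicts $u\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}{\rm(1)}]
By the superposition principle, it suffices to exclude limiting trajectories starting at the origin. It also suffices to treat the lowest dimension in each case, since we can then take the product with a Euclidean space.

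\textbf{(a)} Let $\C(t)=\{(x,y):x=\varphi(t,y)\}$ and $\V=0$. Assumption $(\mathbf A_2)$ holds with $M=5$. Through each point $(x,y)$ of $\C(t)$ passes the curve
\begin{equation}\label{eq:shear}
h\mapsto\big(x+\varphi(t,y+h)-\varphi(t,y),\ y+h\big),
\end{equation}
which lies in $\C(t)$. Testing a proximal normal $n$ on this curve with small $h$ of both signs, we get
\begin{equation}\label{eq:normals}
|n_y|\le\tfrac12|n_x|,\qquad\text{and}\quad n_y=-\varphi_yn_x\ \text{ where $\varphi$ is locally affine}.
\end{equation}
These relations pass to limiting normals. The reaction of a trajectory is $(-\dot x,-\dot y)$. So a limiting trajectory would contradict Lemma~\ref{lem:trap} with $s=t$ and $\lambda=0$.

\textbf{(b)} Let $\C(t)=\{(x,y,z):z\ge|x-\varphi(t,y)|\}$ and $\V=(0,0,-8)$. Again $M=5$. The curves~\eqref{eq:shear}, taken at constant height $z$, lie in $\C(t)$. Therefore~\eqref{eq:normals} remains valid.

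We claim that $z\equiv0$ along a limiting trajectory starting at the origin. In the interior of $\C(t)$ we have $\dot z=-8$. At a boundary point with $z>0$, put $\sigma=\sign(x-\varphi)$. The limiting normals there have the form $\mu(\sigma,p,-1)$ with $\mu\ge0$ and $|p|\le\frac12$. Thus $\mu=8+\dot z$, $\dot x=-\sigma\mu$ and $|\dot y|\le\mu/2$. Differentiating $z=\sigma(x-\varphi(t,y))$, we obtain at a.e.\ such time
\[
\dot z\le-\mu+5+\frac\mu4=-1-\frac34\dot z.
\]
Hence $\dot z<0$ a.e.\ on $\{z>0\}$, and the claim follows.

Consequently $x=\varphi(t,y)$, and the reaction is $(-\dot x,-\dot y,-8)$. We conclude as in (a).

\textbf{(c)} Let $\C=\{(s,x,y):x=\varphi(s,y)\}$ and $\V=(1,0,0)$. Testing normals on curves in the $y$ and $s$ directions gives~\eqref{eq:normals} together with
\[
|n_s|\le5|n_x|,\qquad\text{and}\quad n_s=-\varphi_sn_x\ \text{ where $\varphi$ is locally affine}.
\]
The reaction is $(1-\dot s,-\dot x,-\dot y)$. So a limiting trajectory would contradict Lemma~\ref{lem:trap} with $\lambda=1$.
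\end{proof}

\subsection{The Osgood condition and the constants}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}{\rm(3)}]
Put $g(y)=\frac12\int_0^{|y|}\omega(s)\,ds$, $\C=\{x_2\ge-g(x_1)\}$ and $\V=(0,-1)$. Since $\omega$ is nondecreasing and subadditive, $|g'(y)-g'(y')|\le\omega(|y-y'|)$. The limiting normals at a boundary point $x$ are the nonnegative multiples of $n=-(g'(x_1),1)$. For $z\in\C$ we have
\[
\langle n,z-x\rangle\le g(z_1)-g(x_1)-g'(x_1)(z_1-x_1)\le|z-x|\,\omega(|z-x|).
\]
As $|n|\ge1$, the set $\C$ is $\omega$-regular.

If $y$ solves $\dot y=g'(y)/(1+g'(y)^2)$, then the curve $(y,-g(y))$ has reaction $-(g'(y),1)/(1+g'(y)^2)$. It is therefore a limiting trajectory. One solution with $y(0)=0$ is $y\equiv0$. Because $\int_0^1ds/\omega(s)<\infty$, there is another one, which is positive for $t>0$.
\end{proof}

\begin{example}[The speed bound]
Let $\C(t)=\{x_2\ge Mt\}$ and $\V=(L,0)$. An agent on the boundary moves with velocity $(L,M)$. So the bound in Theorem~\ref{thm:main}(1) is attained.
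\end{example}

\begin{example}[The square root of $\Delta$]
For $0<a\le1$, let $\C=[-a,a]\times\{0\}$, $\tilde\C=\{(s,as):|s|\le a\}$ and $\V=(0,1)$. Then $\Delta\le a^2$. An agent starting at the origin stays at rest in $\C$. In $\tilde\C$ it slides with speed $a/\sqrt{1+a^2}$ for $t\le1$. Hence the exponent $1/2$ in~\eqref{eq:stab} cannot be increased, even for fixed convex sets.
\end{example}

\begin{example}[The exponential rate]\label{ex:const}
Let $\V=0$, so that $L>0$ may be arbitrarily small. Consider the $r$-prox-regular sets $\C(t)=\{r+Mt\le|x|\le R\}$ with $R$ large. The distance between two agents on the inner circle grows by the factor $1+Mt/r$. So the term $M/r$ in our rate for $W_2$ cannot be lowered. In particular, the rate $4L+(3L+M)/(2r)$ for $W_2^2$ printed in~\cite{MP} has to be enlarged. Estimate~\eqref{eq:stab} shows that $4L+2(L+M)/r$ suffices.
\end{example}

\appendix

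\section{Fixed planar sets}\label{sec:fixed}

Here we prove Theorem~\ref{thm:sharp}(2). We solve a convexified inclusion and then change time. The use of projections on tangent cones follows~\cite{BR}, where a change of time also appears in a particular example.

Write $S=\C$ and $f(x)=\V(\rho)(x)$. For $x\in S$ put
\[
H(x)=\{u:\ f(x)-u\in N^L_S(x),\ \langle u,f(x)-u\rangle=0\}.
\]
The map $H$ has a closed graph, and every $u\in H(x)$ satisfies $\langle u,f(x)\rangle=|u|^2$ and $|u|\le|f(x)|$. By~\cite[Proposition~6.27(a)]{RW}, $H(x)$ contains every projection of $f(x)$ onto the Bouligand tangent cone $T_S(x)$.

Thus $\co H$ is a bounded upper semicontinuous map with compact convex values that meet $T_S$. By the viability theorem~\cite[Chapter~4]{AubinCellina}, from any $x_0\in S$ there starts a curve $\xi\colon[0,\infty)\to S$ with $\dot\xi\in\co H(\xi)$ a.e.

The function $k(x)=\min\{|u|^2:u\in H(x)\}$ is lower semicontinuous. It vanishes exactly on the closed set $Z=\{x\in S:f(x)\in N^L_S(x)\}$, and an agent may rest at any point of $Z$. So we may assume that $x_0\notin Z$. Let $T_*\in(0,\infty]$ be the first time at which $\xi$ reaches $Z$.

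Consider $t<T_*$ such that $v=\dot\xi(t)\in\co H(\xi(t))$, and evaluate $f$, $H$ and $k$ at $\xi(t)$. The set $H$ lies in the half-plane $\langle\cdot,f\rangle\ge k>0$. Since $d=2$, the vector $v$ belongs to the convex cone spanned by $f$ and a single element $u\in H$. Hence $\lambda_0v$ lies on the segment $[u,f]$ for some $\lambda_0>0$. This gives
\[
f-\lambda_0v\in N^L_S(\xi(t)),\qquad\lambda_0|v|\le|f|,\qquad\langle\lambda_0v,f\rangle\ge k.
\]
Let $\lambda(t)$ be the largest number having the first two of these properties. Then $\lambda$ is measurable, and $k/L^2\le\lambda\le L^2/k$.

The function $\sigma(t)=\int_0^tds/\lambda(s)$ is therefore locally bi-Lipschitz on $[0,T_*)$. The curve $\gamma=\xi\circ\sigma^{-1}$ is an $L$-Lipschitz limiting trajectory on $[0,\sigma(T_*))$. If $\sigma(T_*)=\infty$, we are done.

Otherwise $\gamma$ has a limit $x_*=\lim_{t\to T_*}\xi(t)$, and we claim that $x_*\in Z$. This is clear if $T_*<\infty$. If $T_*=\infty$ and $x_*\notin Z$, then $\langle\dot\xi(t),f(x_*)\rangle\ge k(x_*)/2>0$ for a.e.\ large $t$, which contradicts the convergence of $\xi$. We may thus continue $\gamma$ by the constant $x_*$. The curve $\delta_{\gamma(t)}$ is the required solution.\qed

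\section{No-flux property}\label{sec:flux}

We prove Theorem~\ref{thm:main}(3). The argument is that of~\cite[Appendix~D]{MP}, once one notices that it needs no uniform constant in the proximal inequality.

Let $\eta$ be a lift of the solution. For $dt\otimes\eta$-a.e.\ $(t,\gamma)$ we have $0<t<T$, the derivative $\dot\gamma(t)$ exists and equals $v_t(\gamma(t))$, and the graph of $\gamma$ lies in $\graph\C$. If $(\alpha,\zeta)\in N^P_{\graph\C}(t,\gamma(t))$, then
\[
\alpha h+\langle\zeta,\gamma(t+h)-\gamma(t)\rangle\le O(h^2)
\]
for small $h$ of both signs. Therefore $\alpha+\langle\zeta,v_t(\gamma(t))\rangle=0$.

The set of points $(t,x)$ at which the assertion fails is analytic. We have shown that its preimage under $(t,\gamma)\mapsto(t,\gamma(t))$ is $dt\otimes\eta$-null. Hence the set itself is null for $d\rho_t\,dt$.\qed

\end{document}
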